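\documentclass[preprint,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Prescribed motion and chaos of vortex arrays in a two-dimensional condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that one imprint of small vortex--antivortex pairs can make a vortex array in a circular box trap follow any prescribed centred motion of constant angular impulse. The motion is reproduced in real time and to any accuracy, up to a rigid rotation, with no further forcing. A single pair of size $\delta$ can keep the array chaotic for ever, with topological entropy at least of order $1/\delta$. The results are proved for point vortices of unit circulation. On finite time intervals they carry over to the Gross-Pitaevskii equation with small healing length.
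\end{abstract}

\maketitle

\section{Introduction}

In a two-dimensional Bose-Einstein condensate the vorticity is carried by finitely many vortices of the same strength, so questions about turbulence become questions about their paths. Experiments in flat-bottomed traps have produced the vortex clusters predicted by Onsager \citep{Gauthier,Johnstone} and have followed the relaxation of a vortex gas to equilibrium \citep{Reeves}. Individual vortex--antivortex pairs can now be launched on demand in an atomic superfluid \citep{Kwon}.

\bigskip
Madarassy and Barenghi \citep{MB} proposed to obtain turbulence from an ordered vortex lattice by phase imprinting. Their evidence was a dozen irregular trajectories, computed over about four trap time units. Later simulations found that an imprinted defect disturbs a large lattice only locally \citep{ORiordan}, that reversing one vortex of a small lattice gives a positive Lyapunov exponent \citep{Zhang}, and that three trapped vortices can be chaotic \citep{Koukouloyannis}. The classical proofs of vortex chaos \citep{Ziglin,Koiller,Castilla} need some circulations to be much weaker than others, which is impossible for singly quantized vortices. Prescribed motion of point vortices has been achieved by external forcing: Dorsz and Glass \citep{Dorsz} reach given positions by dragging one extra vortex along an imposed, rapidly oscillating path, and Ammari, Hmidi and Yang \citep{Ammari} follow given curves by a time-dependent boundary control. In three dimensions, Enciso and Peralta-Salas \citep{Enciso} realize prescribed local evolutions of nodal lines in a nearly linear regime of the Gross-Pitaevskii equation.

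\bigskip
Our purpose is to prove that an initial imprint alone gives an array of unit vortices essentially arbitrary motion (Theorem~\ref{th:motion}), and that one imprinted pair gives permanent chaos, with lower bounds on its rate (Theorem~\ref{th:chaos}). Both results hold for arbitrarily large arrays. They rest on one observation: a small pair which shuttles between vortices of signs $q_j$ and $q_k$ changes the coefficient of their interaction from $q_jq_k$ to $q_jq_k+1$.

Several ingredients have precedents. The scattering of a pair by one vortex is classical \citep{Aref,Anurag}, and a small pair is treated as a billiard ball in Ref.~\citep{Drivas}. Fast messenger particles \citep{Mather} and chains of near collisions \citep{Bolotin} come from celestial mechanics. The steering of slow variables by switching between fast motions appears in Ref.~\citep{Brannstrom}.

\section{Model and analytical technique}

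We identify the plane with $\mathbb C$, take the trap to be the unit disc, and set $\hbar/m=1$. The order parameter obeys
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\frac{|\psi|^2-1}{2\varepsilon^2}\,\psi,\qquad
\partial_n\psi=0\ \text{ on }|x|=1,
\label{GP}
\end{equation}
where $\varepsilon$ is the healing length. A \emph{configuration} is a list $z=(z_1,\dots,z_N)$ of distinct points of the open disc, with fixed signs $q_j=\pm1$. We write $r_{jk}=|z_j-z_k|$. The point-vortex equations are
\begin{equation}
\dot z_j=X_j(z)=i\sum_{k\ne j}\frac{q_k}{\bar z_j-\bar z_k}+i\sum_k\frac{q_kz_k}{1-\bar z_jz_k}.
\label{PV}
\end{equation}
They have the Hamiltonian form $q_j\dot z_j=-2i\,\partial H/\partial\bar z_j$, and conserve the energy and the angular impulse,
\[
H=-\sum_{j<k}q_jq_k\ln r_{jk}+\frac12\sum_{j,k}q_jq_k\ln|1-z_j\bar z_k|,\qquad
I=\sum_jq_j|z_j|^2 .
\]

The wave function of a configuration is
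\begin{equation}
\psi=\prod_j\phi_{z_j,q_j},\qquad
\phi_{a,q}(x)=f(|x-a|)\exp\Big(iq\arg\frac{x-a}{1-\bar ax}\Big).
\label{data}
\end{equation}
Here $f$ is the energy-minimizing profile of a unit vortex in a disc of small fixed radius, extended by $1$ outside it. To \emph{imprint a pair} at $z_\pm$ is to perform
\begin{equation}
\psi\to\phi_{z_+,1}\,\phi_{z_-,-1}\,\psi .
\label{imprint}
\end{equation}
This is a pure phase mask except at the two new cores, where the density is also depleted.

We use the following result of Jerrard and Spirn (Theorem 1 and Lemma 14 of Ref.~\citep{Jerrard}; see also \citep{Colliander,Lin}). If Eq.~(\ref{PV}) has a solution on $[0,T]$, then the solution of Eq.~(\ref{GP}) with initial data (\ref{data}) satisfies
\begin{equation}
\operatorname{curl}\im(\bar\psi\nabla\psi)\to2\pi\sum_jq_j\delta_{z_j(t)}\qquad(\varepsilon\to0),
\label{limit}
\end{equation}
uniformly on $[0,T]$, in the norm dual to Lipschitz functions vanishing at the wall. It therefore suffices to study Eq.~(\ref{PV}).

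The effect of a pair will be described by the vector fields $Y_{jk}$ with Hamiltonians $-\ln r_{jk}$. Their only nonzero components are
\[
(Y_{jk})_j=\frac{iq_j}{\bar z_j-\bar z_k},\qquad (Y_{jk})_k=\frac{iq_k}{\bar z_k-\bar z_j}.
\]

\bigskip
Add to $z$ a pair at $z_\pm=c\pm d/2$, and write $d=i\delta p$ with $\delta$ small. On its own the pair travels in the direction of $p$ with speed $1/(\delta|p|)$. We describe its position relative to vortex $j$ by real coordinates $\xi_j,\zeta_j$:
\begin{equation}
\frac{c-z_j}{\delta p}=\zeta_j-iq_j\big(\xi_j-\tfrac12\big).
\label{coord}
\end{equation}
Thus $\zeta_j$ measures distance along the direction of travel and $\xi_j$ is an impact parameter. We first ignore the wall and the other vortices.

\begin{lemma}\label{scatter}
There are a compact interval $B\subset(\frac12,1)$ and a smooth function $\Theta$, with $\Theta'<0$ on $B$ and $\Theta(B)$ longer than $4\pi$, such that the following holds for large $R$. The isolated triple started at $\zeta_j=-R$, $\xi_j=\xi\in B$ reaches $\zeta_j=R$ transversally, with the same $\xi_j$ and with $p$ replaced by $p\,e^{iq_j\Theta_R(\xi)}$. Here $\Theta_R=\Theta+O(1/R)$ in $C^1(B)$. Throughout, $z_j+q_jd$ is constant and $|d|$ is comparable to its initial value.
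\end{lemma}

\begin{proof}
Reflection combined with reversal of all signs reduces the problem to $q_j=1$. With $y=z_j-z_-$ the equations are
\[
\dot d=-\dot z_j=\frac i{\bar y}+\frac i{\bar d-\bar y},\qquad
\dot y=\frac i{\bar d}-\frac i{\bar d-\bar y}.
\]
Put $u=y/d=\xi+i\zeta$, which agrees with Eq.~(\ref{coord}), and $\theta=\arg p$. Up to the common positive factor $|d\,u(1-u)|^{-2}$, the rates of change of $\xi$, $\zeta$ and $\theta$ are respectively
\begin{equation}
-2\xi\zeta(2\xi-1),\qquad |u|^4-\xi^2+\zeta^2-4\xi\zeta^2,\qquad \xi-\xi^2+\zeta^2 .
\label{rates}
\end{equation}
The quantities $|d||u|/|u-1|$ and $b=\xi|u-1|^2/|u|^2$ are conserved. For $b>\frac12$ the level set of $b$ contains the orbit
\[
\zeta^2=\frac{\xi(\xi_+-\xi)(\xi-\xi_-)}{\xi-b},\qquad b<\xi\le\xi_+,
\]
where $\xi_-<\frac12<\xi_+$ are the roots of $\xi^2-(b+2)\xi+1$. This orbit runs from $\zeta=-\infty$ to $\zeta=\infty$ and is symmetric in $\zeta$. Along it $|d|^2$ is proportional to $1/\xi$. By (\ref{rates}) the total deflection is
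\[
\Theta(b)=\int_b^{\xi_+}\frac{(1+b-\xi)\,d\xi}{\sqrt{\xi(\xi-b)(\xi_+-\xi)(\xi-\xi_-)}}
=\int_0^1\frac{G(s,b)\,ds}{\sqrt{s(1-s)(s+\nu)}},
\]
where $\ell=\xi_+-b$, $\nu=(b-\xi_-)/\ell$ and $G=(1-\ell s)/\sqrt{\ell(b+\ell s)}$.

Near $b=\frac12$ the function $G$ is smooth, $G(0,\frac12)=2/\sqrt3$, and $\nu$ has a simple zero. Differentiating, and using $\int_0^\infty s^{-1/2}(s+\nu)^{-3/2}ds=2/\nu$, we find
\[
\Theta'(b)\sim-\frac{2}{\sqrt3\,(b-\frac12)}\qquad(b\downarrow\tfrac12).
\]
This is negative and not integrable, so $B$ exists.

For large $|\zeta|$, $\xi$ is a smooth function of $(b,\zeta^{-2})$ which equals $b$ at $\zeta^{-2}=0$. Moreover $d\theta/d\zeta$ is $\zeta^{-2}$ times a smooth function of the same variables. Removing the tails $|\zeta|>R$ therefore changes the deflection by $O(1/R)$ in $C^1$.
\end{proof}

We return to the full system of $N+2$ vortices. For later use, we allow the term $X(z)$ in the equations of the first $N$ vortices to be replaced by any smooth field $V(z)$. All other terms are unchanged.

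A \emph{beam at $j$} is a $C^1$ curve of states with $\zeta_j=-R$, parametrized by $\xi=\xi_j\in B$, on which
\begin{equation}
|dz/d\xi|\le\delta,\qquad |dp/d\xi|\le1/R .
\label{beam}
\end{equation}
On such a beam, $\hat z$ denotes $z$ with $z_j$ replaced by $z_j+q_jd$.

Fix a compact set $K$ of configurations and $\Lambda>1$. In the next two lemmas the beam contains a state $(z^*,p^*)$ with $z^*\in K$ and $\Lambda^{-1}\le|p^*|\le\Lambda$. For $k\ne j$ we put
\[
L=|z_k^*-z_j^*|,\qquad e=(z_k^*-z_j^*)/L,\qquad h=\delta|p^*|L .
\]
We always choose $R$ large first, and then $\delta$ small depending on $R$. The constants $C$, and those in $O(\cdot)$, are independent of both.

\begin{lemma}\label{flight}
Fix $\sigma>0$, and suppose that the other vortices of $z^*$ are at distance at least $\sigma$ from the segment $[z_j^*,z_k^*]$. Then a closed subarc of the beam flows onto a beam at $k$, with
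\[
\Delta t=h+O(\delta/R),\qquad
\Delta\hat z=h\,(V+Y_{jk})(z^*)+O(\delta/R),\qquad
\Big|\frac{d\xi_k}{d\xi}\Big|\ge\frac1{C\delta}.
\]
The pair stays within $O(1/R)$ of the segment, and the final value of $|p|$ is $|p^*|+O(1/R)$.
\end{lemma}

\begin{proof}
\emph{Scattering.} Measure displacements in units of $\delta$ and time in units of $\delta^2$. For fixed $R$, the equations between $\zeta_j=-R$ and $\zeta_j=R$ are those of the isolated triple plus $\delta$ times a smooth field. Let $(z^o,c^o,p^o)$ be the outgoing state, and let a subscript $\xi$ denote the derivative along the beam. By Lemma~\ref{scatter}, the duration and the change of $\hat z$ are $O(\delta/R)$, and
\begin{equation}
\begin{gathered}
p^o=p^*e^{iq_j\Theta(\xi)}+O(1/R),\qquad p^o_\xi=i\chi p^o+O(1/R),\\
z^o_\xi=O(\delta),\qquad c^o_\xi=O(R\delta).
\end{gathered}
\label{out}
\end{equation}
Here $\chi=q_j\Theta'(\xi)$ is bounded away from zero. We restrict $\xi$ to an interval on which $\arg(p^o/e)$ runs over $[-R^{-1/2},R^{-1/2}]$.

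\emph{Flight.} Let $\delta\tau$ be the time since the scattering ended, and let a prime denote $d/d\tau$. Put $\rho=\min_l|c-z_l|$. For $\rho\ge2|d|$ and away from the wall, the equations take the form
\begin{equation}
c'=1/\bar p+O(\delta/\rho),\qquad p'=O(\delta/\rho^2),\qquad z'=\delta V(z)+O(\delta^2/\rho^2).
\label{outer}
\end{equation}
Indeed, the singular terms in $\dot d$ and the direct action of the pair on $z_l$ are constant multiples of $\bar d/[(\bar c-\bar z_l)^2-\bar d^2/4]$. The corresponding wall terms are smooth and vanish at $d=0$. Differentiating a remainder in Eq.~(\ref{outer}) costs a factor $C/\rho$ for $c$ or $z$, and a factor $C$ for $p$.

Follow the orbit until one of the following occurs:
\[
|p-p^o|=R^{-1/2},\qquad \rho=\frac{R\delta}{4\Lambda},\qquad \tau=L|p^o|+R^{-1/2},\qquad \zeta_k=-R .
\]
Until then every $x_l=\re[\bar e(c-z_l)]$ increases at a rate bounded below. Hence $\int\delta\rho^{-2}d\tau\le C/R$, and
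\begin{equation}
\begin{gathered}
p=p^o+O(1/R),\qquad c=z_j^*+\tau/\bar p^o+O(1/R),\\
z=z^o+\delta\tau V(z^*)+O(\delta/R).
\end{gathered}
\label{line}
\end{equation}
This excludes the first event. The second is excluded because $x_j$ increases from about $R\delta|p^o|$, because $|c-z_k|\ge R\delta|p|$, and because the other vortices remain at least $\sigma/2$ away. Finally,
\begin{equation}
v:=\frac{c-z_k}{p}=\delta\zeta_k-i\delta q_k(\xi_k-\tfrac12)=\frac{\tau}{|p^o|^2}-\frac{Le}{p^o}+O(1/R).
\label{v}
\end{equation}
So the fourth event precedes the third, and occurs at $\tau_*=L|p^o|+O(1/R)$.

At that time $\rho=|c-z_k|$, and Eq.~(\ref{outer}) gives $v'=|p^o|^{-2}+O(1/R)$. The crossing is transverse, so the final $\xi_k$ is a $C^1$ function of $\xi$. By Eq.~(\ref{v}), its values at the ends of our interval have opposite signs and size of order $R^{-1/2}/\delta$. We keep a closed subinterval which is mapped onto $B$. On it, Eq.~(\ref{v}) gives $p^o=|p^*|e+O(1/R)$.

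During the flight the correction $d=i\delta|p^*|e+O(\delta/R)$ in the definition of $\hat z$ is transferred from vortex $j$ to vortex $k$. This contributes $hY_{jk}(z^*)+O(\delta/R)$. With Eq.~(\ref{line}), the formulas for $\Delta t$ and $\Delta\hat z$ follow.

\emph{Stretching.} On the subinterval, monotonicity of $x_j$ and $x_k$ gives $\rho\ge C^{-1}\min(\rho_1,\rho_2)$, where $\rho_1=R\delta+\tau$ and $\rho_2=R\delta+\tau_*-\tau$. Take $\xi$-derivatives at fixed $\tau$ and put $W=|c_\xi|+|z_\xi|$. Then
\begin{equation}
\begin{aligned}
\big|c_\xi'+\bar p_\xi/\bar p^{\,2}\big|+|z_\xi'|&\le C\big(\delta\rho^{-2}W+\delta\rho^{-1}|p_\xi|\big),\\
|p_\xi'|&\le C\big(\delta\rho^{-3}W+\delta\rho^{-2}|p_\xi|\big).
\end{aligned}
\label{var}
\end{equation}
The increasing weight $\omega=1+R\delta/\rho_2^2$ satisfies
\[
\int_0^\tau\omega\le C\tau,\qquad
\int_0^\tau\Big(\frac{\delta\rho_1}{\rho^3}+\frac{\delta\omega}{\rho^2}\Big)\le\frac{C\omega(\tau)}R .
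\]
Let $m_1=\sup W/\rho_1$ and $m_2=\sup|p_\xi|/\omega$. Integrating (\ref{var}) from the data (\ref{out}) gives
\[
m_1\le C+Cm_2+Cm_1/R,\qquad m_2\le C+C(m_1+m_2)/R .
\]
Thus $m_1,m_2\le C$, and consequently $|p_\xi-p_\xi^o|\le C\omega/R$. Integrating once more, we obtain at $\tau=\tau_*$
\[
c_\xi=\frac{i\chi\tau_*}{\bar p^o}+O(1/R),\qquad z_\xi=O(1/R),\qquad p_\xi=O\Big(\frac1{R^2\delta}\Big).
\]
Since $|c-z_k|=O(R\delta)$ there, $v_\xi=i\chi\tau_*/|p^o|^2+O(1/R)$. The real part shows that $d\tau_*/d\xi=O(1/R)$. The imaginary part then shows that $|d\xi_k/d\xi|\ge1/(C\delta)$. Including the variation of $\tau_*$ does not alter the bounds on $z_\xi$ and $p_\xi$. Hence $|dz/d\xi_k|\le C\delta/R$ and $|dp/d\xi_k|\le C/R^2$, which imply (\ref{beam}).
\end{proof}

A vortex which lies in the way can be used as a relay.

\begin{lemma}\label{passage}
Let $\gamma>0$. For $R$ large and $\delta$ small, and for every $k\ne j$, a closed subarc of the beam flows onto a beam at $k$ in fewer than $N$ flights, with
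\begin{equation}
\Delta t=h+O(\gamma h),\qquad \Delta\hat z=h\,(V+Y_{jk})(z^*)+O(\gamma h).
\label{Euler}
\end{equation}
The constants here depend only on $K$, $\Lambda$ and $V$.
\end{lemma}

\begin{proof}
For a given configuration, list in order the vortices on the segment $[z_j,z_k]$. Each link of this chain is at a positive distance from all vortices other than its ends. This persists for nearby configurations, and the directions of the links remain within $\gamma$ of $e$. By compactness, one clearance $\sigma$ serves on a neighbourhood of $K$.

Apply Lemma~\ref{flight} to the links in turn, with $K$ and $\Lambda$ slightly enlarged. Their lengths add up to $L+O(\gamma)$. At each intermediate vortex $l$, the two displacements $\pm iq_l\delta|p^*|(e+O(\gamma))$ cancel up to $O(\gamma\delta)$. Finally, take $R$ so large that the errors of Lemma~\ref{flight} are below $\gamma\delta$, and note that $h$ is comparable to $\delta$.
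\end{proof}

We call this a \emph{passage} from $j$ to $k$. By Eq.~(\ref{Euler}), every orbit of the subarc performs one Euler step for the field $V+Y_{jk}$, with relative error $O(\gamma)$.

\section{Results}

We start from a configuration $z^0$ of $N\ge4$ vortices, not all on one line, for instance a rotating lattice. Put $I_0=I(z^0)$. At $t=0$ we imprint pairs, leaving $z^0$ unchanged. Afterwards all vortices move freely according to Eq.~(\ref{PV}), and $z(t)$ denotes the positions of the original ones.

\begin{theorem}\label{th:motion}
Let all $q_j=1$. Let $s(t)$, $0\le t\le T$, be any continuous path of configurations with $s(0)=z^0$, $\sum_js_j(t)=0$ and $I(s(t))=I_0$. For every $\eta>0$ one can imprint finitely many pairs so that the motion exists on $[0,T]$, every pair stays smaller than $\eta$, and
\[
|z_j(t)-e^{i\varphi(t)}s_j(t)|<\eta\qquad(1\le j\le N,\ 0\le t\le T)
\]
for some continuous angle $\varphi(t)$.
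\end{theorem}

\begin{theorem}\label{th:chaos}
Let the signs be arbitrary, with at least three of them equal. Let $S$ be a compact subset of $\Sigma=\{z:I(z)=I_0\}$, and let $\eta>0$. There are constants $T,\kappa>0$ such that, for every sufficiently small $\delta$ and every sequence $z^1,z^2,\ldots$ in $S$, there is a family of imprints of a single pair of size comparable to $\delta$ with the following properties.

(a) Each orbit has total energy $H(z^0)+\ln\delta$ and stays in a common compact set, free of collisions, for all $t\ge0$.

(b) On each orbit, $|z(t_n)-z^n|<\eta$ at times $0=t_0<t_1<\cdots$ with $t_{n+1}-t_n\le T$.

(c) Each orbit has largest Lyapunov exponent at least $\kappa\delta^{-1}\ln(1/\delta)$.

(d) The flow on the closure of these orbits has topological entropy at least $\kappa/\delta$.
\end{theorem}

In (c) the exponent is the upper limit of $t^{-1}\ln\|D\Phi_t\|$, where $\Phi_t$ is the flow. By Eq.~(\ref{limit}), the imprints (\ref{imprint}) produce the motions of Theorem~\ref{th:motion}, and any finite portion of those of Theorem~\ref{th:chaos}, in the Gross-Pitaevskii equation as $\varepsilon\to0$.

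\bigskip
We first show how $M$ pairs change the law of motion. Consider
\begin{equation}
\dot z=X(z)+\sum_{j<k}w_{jk}(t)Y_{jk}(z),\qquad w_{jk}\ge0,\qquad\sum_{j<k}w_{jk}=M,
\label{weights}
\end{equation}
with piecewise continuous weights and $M$ a nonnegative integer. This is Eq.~(\ref{PV}) with the coefficient of $-\ln r_{jk}$ in $H$ changed to $q_jq_k+w_{jk}(t)$.

\begin{proposition}
For any signs, every solution of Eq.~(\ref{weights}) on $[0,T]$ is approximated uniformly, to any accuracy, by the free motion which follows an imprint of $M$ pairs on $z(0)$. The pairs can be kept arbitrarily small throughout.
\end{proposition}

\begin{proof}
We use induction on $M$, for all $N$ at once. The case $M=0$ is trivial.

For $M\ge1$, divide $[0,T]$ into short intervals. Within each, give the whole weight $M$ to one bond $jk$ after another, for times $M^{-1}\int w_{jk}\,dt$. The primitives of the new weights converge uniformly to those of the old ones. By integration by parts and Gronwall's inequality, the solutions converge too. We may thus assume that there are finitely many time intervals, on each of which $\dot z=X+MY_{jk}$ for one bond. We prolong the last interval slightly beyond $T$.

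Let $K$ be a compact neighbourhood of this solution. Add one pair, and start from the beam $z=z(0)$, $p=1$ at any vortex. For the interval belonging to $jk$, take $V=X+(M-1)Y_{jk}$. Bring the pair to $j$ by at most one passage. Then shuttle it between $j$ and $k$ until the steps $h$ add up to the length of the interval, within $O(\delta)$. Continue in the same way with the next interval, changing $V$ when a beam is reached.

To apply Lemma~\ref{passage} repeatedly we need a bound $\Lambda$. On a beam, the energy of the $N+2$ vortices is
\begin{equation}
H(z)+\ln(\delta|p|)-\frac12\ln\Big(1-\frac{2\xi-1}{\xi^2+R^2}\Big)+o(1).
\label{energy}
\end{equation}
The remainder and its first derivatives in $(p,\xi)$ tend to zero with $\delta$. On each interval this energy minus $(M-1)\ln r_{jk}$ is conserved. So, while $z\in K$, the change of $\ln|p|$ during an interval is at most one plus the oscillation of $H-(M-1)\ln r_{jk}$ on $K$. This fixes $\Lambda$ independently of $\gamma$, $R$ and $\delta$.

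Equation~(\ref{Euler}) and the discrete Gronwall inequality now show that every surviving orbit follows the given solution within $O(\gamma+\delta)$. In particular it stays in $K$. Its elapsed time differs from $\sum h$ by $O(\gamma)$, and between consecutive beams $z$ moves by $O(\delta)$. The pair has size $O(\delta)$ throughout.

Choose one such orbit. It solves Eq.~(\ref{weights}) for $N+2$ vortices, with piecewise constant weights of sum $M-1$. The induction hypothesis applied to this solution completes the proof.
\end{proof}

Next we find which velocities the weights can produce. Put $\langle u,v\rangle=\sum_jq_j\bar u_jv_j$, $\mathbf 1=(1,\dots,1)$ and $P=\langle\mathbf 1,z\rangle$. Let $E_z$ be the tangent space to the level set of $(P,I)$, of dimension $2N-3$. Let
\[
D_z=\{v:\langle\mathbf 1,v\rangle=\langle z,v\rangle=0\},
\]
which is the hyperplane $\im\langle z,v\rangle=0$ in $E_z$.

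\begin{lemma}\label{span}
If $z$ is not collinear, the real combinations $\sum w_{jk}Y_{jk}$ with $\sum w_{jk}=0$ fill $D_z$.
\end{lemma}

\begin{proof}
We have $\langle\mathbf 1,Y_{jk}\rangle=0$ and $\langle z,Y_{jk}\rangle=i$, so it suffices to show that the $Y_{jk}$ span $E_z$. Take the sides of a nondegenerate triangle of vortices. Join each remaining vortex to two vertices with which it is not collinear. These $2N-3$ distances have independent gradients, so the corresponding fields $Y_{jk}$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:motion}]
Collinear configurations have codimension $N-2\ge2$ in $\{P=0,\ I=I_0\}$. We may therefore assume that $s$ is smooth and never collinear. Put $z=a\mathbf 1+\lambda s$, where $a(0)=0$, $\lambda(0)=1$ and
\begin{equation}
N\dot a=\langle\mathbf 1,X(z)\rangle,\qquad
I_0\dot\lambda=iM/\bar\lambda+\langle s,X(z)-\lambda\dot s\rangle .
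\label{frame}
\end{equation}
The weights $w^0_{jk}=M|s_j-s_k|^2/(NI_0)$ have sum $M$ and are at least $M/C$. Since $\sum_{j<k}r_{jk}^2Y_{jk}=iN\lambda s$, they give
\[
\sum w^0_{jk}Y_{jk}(z)=\frac{iMs}{I_0\bar\lambda}.
\]
By Eq.~(\ref{frame}), $\dot z-X-\sum w^0_{jk}Y_{jk}$ is the orthogonal projection of $\lambda\dot s-X$ on $D_z$. By Lemma~\ref{span} it equals $\sum w^1_{jk}Y_{jk}$ with $\sum w^1_{jk}=0$. We take the $w^1$ of least norm, which is continuous.

All these fields conserve $I$, so $N|a|^2+I_0|\lambda|^2=I_0$. As long as $|a|$ is below a small constant, $z$ thus stays in a compact set of non-collinear configurations. There $w^1$ is bounded independently of $M$, and $w^0+w^1$ is positive for large $M$.

It remains to bound $a$. Rotational symmetry and Eq.~(\ref{frame}) give
\[
N\dot a=\lambda\langle\mathbf 1,X(s)\rangle+O(|a|),\qquad
\lambda=\frac{I_0\dot\lambda}{iM}+O\big(|a|^2+M^{-1}\big).
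\]
Substituting the second relation in the first and integrating by parts, we get $|a(t)|\le C/M+C\int_0^t|a|$. Hence $a=O(1/M)$ and $|\lambda|=1+O(M^{-2})$ on all of $[0,T]$.

We have found a solution of Eq.~(\ref{weights}) within $O(1/M)$ of $e^{i\varphi}s$, where $\varphi=\arg\lambda$. Choose $M$ large and apply the Proposition.
\end{proof}

With one pair only the fields $X+Y_{jk}$ are available. To continue for ever we must be able to correct the errors as they accumulate. The next lemma allows this. Its last step is the recurrence argument of geometric control theory \citep{Lobry,Agrachev}.

\begin{lemma}\label{control}
Under the assumptions of Theorem~\ref{th:chaos}, the points reached from any non-collinear point of $\Sigma$ by finitely many forward arcs of the fields $X+Y_{jk}$ are dense in $\Sigma$.
\end{lemma}

\begin{proof}
\emph{Connectedness.} In the coordinates $(|z_j|^2,\arg z_j)$, the set where $I=I_0$ and all $0<|z_j|<1$ is the product of a convex set and a torus. In the level set of $I$, the conditions $z_j=0$, $z_j=z_k$ and collinearity each have codimension at least two. Thus the non-collinear part $\Sigma'$ of $\Sigma$ is connected, open and dense.

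\emph{Brackets.} Work near a point $z\in\Sigma'$. Let $\mathcal L$ consist of the combinations, with smooth coefficients, of the fields $X+Y_{jk}$ and their iterated brackets. We claim that $\mathcal L$ spans the tangent space of $\Sigma$ at $z$.

By Lemma~\ref{span}, $\mathcal L$ contains all sections of $D$. Choose a nonzero $v\in D_z$ supported on three vortices of equal sign. The form $\vartheta=\im\langle z,dz\rangle$ vanishes on $D$, while $d\vartheta(v,iv)=2\langle v,v\rangle\ne0$. So some bracket of two sections of $D$ lies in $E_z\setminus D_z$. Hence $\mathcal L$ contains all sections of $E$, and therefore also $X$.

If the claim failed, there would be a complex $\beta\ne0$ such that $\re(\bar\beta\,dP)$ annihilates $\mathcal L$ at $z$. For sections $U_1,\dots,U_n$ of $E$ we have
\[
[U_1,[\dots,[U_n,X]]]P=U_1\cdots U_n(XP).
\]
The analytic function $\re(\bar\beta XP)$ would then vanish to infinite order, and so identically near $z$, on the level set of $(P,I)$. Up to the factor $i/2$, this function is
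\[
F(z,y)=\sum_{j,k}q_jq_k\,\frac{\bar\beta z_k-\beta y_j}{1-y_jz_k}\qquad\text{at }y=\bar z .
\]
The level set is regular, so $F$ would vanish on its complexification near $(z,\bar z)$. For our fixed $z$, the rational function $F(z,\cdot)$ would thus vanish on the affine space
\[
\textstyle\sum_jq_jy_j=\bar P,\qquad\sum_jq_jz_jy_j=I_0 .
\]
Any two coordinates of $y$ vary independently on this space, because $N\ge4$ and the $z_j$ are distinct. Choose $j$ with $z_j\ne0$. At a generic point with $y_j=1/z_j$, only the denominator of the $(j,j)$ term vanishes. Its numerator $\bar\beta z_j-\beta/z_j$ is nonzero because $|z_j|<1$. So $F$ has a pole, and this contradiction proves the claim.

\emph{Recurrence.} Each of our fields preserves its own Hamiltonian and the Liouville measure $\mu$ on $\Sigma$. Integrating out one position removes the constraint $I=I_0$ at the cost of a factor at most $\pi$. Thus $\mu$ is finite, and any Lebesgue integrable function of at most three positions is $\mu$-integrable.

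Fix one field, and restrict it to a set where its Hamiltonian is bounded. Put $r=\min r_{jk}$. Since $r_{jk}\le|1-z_j\bar z_k|\le2$, the bound on the Hamiltonian gives $1-|z_j|\ge C^{-1}r^C$. An orbit can therefore cease to exist only if $\ln r$ is unbounded. The direct interaction of two vortices does not change their distance. So for some small $\alpha>0$,
\[
\Big|\frac{d\ln r}{dt}\Big|\le C\sum_{j,k,l\ \rm distinct}\frac1{r_{jk}r_{jl}}
+C\sum_{j\ne k}\frac1{r_{jk}^{3/2}(1-|z_j|)^{1-\alpha}} .
\]
The right side is $\mu$-integrable. By invariance of $\mu$ and Fubini's theorem, $\ln r$ has finite variation in finite time on almost every orbit. Hence almost every orbit is global, and by Poincar\'e's theorem almost every point is recurrent.

\emph{Conclusion.} We use two standard facts \citep{Agrachev} about fields whose brackets span every tangent space of a connected manifold. Forward reachable sets have nonempty interior (Krener). Any two points are joined by forward and backward arcs (Chow and Rashevskii).

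Let $\mathcal U$ be the interior of our reachable set. It is nonempty and forward invariant under each flow $\Phi_t$. If $x\in\mathcal U$ is recurrent, with $\Phi_{t_n}x\to x$ and $t_n\to\infty$, then $\Phi_{-t}x=\lim\Phi_{t_n-t}x$ lies in $\overline{\mathcal U}$ whenever it is defined. Recurrent points are dense, so $\overline{\mathcal U}$ is invariant under the backward flows too. It therefore contains $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
Choose finitely many points of $\Sigma$, called stations, such that every point of $S$ is within $\eta/2$ of one of them. We may take them with no three vortices collinear. Choose $r<\eta/4$ so that the closed balls of radius $2r$ about the stations consist of configurations with the same property. Let $Q$ consist of $z^0$ and the points of $\Sigma$ at distance at most $r$ from a station.

For each $x\in Q$ and each station, Lemma~\ref{control} gives a finite list of bonds and durations which takes $x$ to within $r/4$ of the station. The same list works on a compact neighbourhood of $x$ in the full configuration space. By compactness, finitely many lists serve a whole neighbourhood of $Q$. Let $K$ be a compact neighbourhood of all the resulting trajectories and of the balls. Neither $K$ nor the durations depend on $\gamma$, $R$ or $\delta$.

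Start at any vortex with $z=z^0$ and $p>0$. Choose $p(\xi)$ so that the energy (\ref{energy}) equals $H(z^0)+\ln\delta$. By the implicit function theorem $p=1+O(R^{-2})$ in $C^1$, so this is a beam. On all later beams over $K$, conservation of energy and of the total angular impulse $I(z)+2\re(\bar cd)$ gives
\begin{equation}
|p|=e^{H(z^0)-H(z)}\big(1+O(R^{-2})\big),\qquad I(z)=I_0+O(\delta).
\label{size}
\end{equation}
The first relation fixes $\Lambda$. These errors do not accumulate in time.

We now proceed in stages, with $V=X$. Stage $n$ starts from a beam over one of the neighbourhoods above. We first execute, by shuttling, the list leading to a station within $\eta/2$ of $z^n$. If $\gamma$ is small, every surviving orbit arrives within $r/2$ of the station. This defines $t_n$.

We then make $n_0=\lfloor a_0/\delta\rfloor$ direct flights, choosing each target freely among the $N-1$ possibilities. The constant $a_0>0$ is so small that these flights move $z$ by less than $r/4$. Lemma~\ref{flight} applies because no three vortices are collinear in the ball. By Eq.~(\ref{size}), the final beam lies over points at distance $o(1)$ from $Q$ as $\delta\to0$. The next stage can therefore begin.

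Each stage lasts between two positive constants independent of $\delta$. For every infinite sequence of free choices, the surviving subarcs of the initial beam are closed and nested, so they have a common point. The orbits of these points satisfy (a) and (b).

The first $n$ flights take a time at most $Cn\delta$ and multiply the derivative along the beam by at least $(C\delta)^{-n}$. For fixed $\delta$ the crossings of the sections are uniformly transverse. This derivative is therefore at most a constant times $\|D\Phi_t\|$, which proves (c).

Finally, let $\sigma$ be a common clearance for all the flights, smaller than every distance $r_{jk}$ on $K$. The itinerary is the list of successive vortices which the pair approaches to within $\sigma/4$. It is unchanged if $\sigma/4$ is replaced by $\sigma/2$. Hence orbits with different itineraries separate by at least $\sigma/16$ by the time the differing flight is completed. The first $n$ stages thus give $(N-1)^{n_0n}$ separated orbits in a time at most $Cn$. The entropy is at least $n_0\ln(N-1)/C$, which proves (d).
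\end{proof}

\section{Discussion}

The protocol of Ref.~\citep{MB}, an ordered array followed by one imprint, can do much more than produce irregular paths. What it achieves depends on the number of pairs.

\bigskip
(i) With many pairs, the whole history of the shape of the array can be chosen in advance. If $I_0<1$, any motion of $N$ distinct points starting at the array can be recentred and rescaled to satisfy the hypotheses of Theorem~\ref{th:motion}. In the rotating frame the vortices can then weave any braid. The condition on $I$ is forced by conservation when the total size of the pairs is negligible.

\bigskip
(ii) With one pair, a lattice can be melted, gathered into clusters, and reassembled with its vortices permuted, in any order and indefinitely. The time needed for each change stays bounded as the pair is made smaller. Without the pair the array is confined to one level of $H$. Equation~(\ref{size}) shows where the energy comes from: the pair shrinks when the array heats up, and expands when it cools. In terms of the total energy $\mathcal E$, the topological entropy grows at least like $e^{-\mathcal E}$ as $\mathcal E\to-\infty$.

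\bigskip
The results have definite limits. They establish the existence of finely tuned imprints, and in Theorem~\ref{th:motion} the pairs have widely different sizes. They do not describe a typical imprint, the quadrant mask of Ref.~\citep{MB}, or an energy spectrum. The statements about infinite times concern point vortices. In the Gross-Pitaevskii equation the healing length is chosen last, so that sound emission is negligible over the time considered.

\bigskip
The proofs of the Proposition and of Theorem~\ref{th:motion} also apply to point vortices in the unbounded plane, where the wall terms are absent and $a\equiv0$. We have not treated the harmonic trap, in which the flights of the pair are curved.

\end{document}
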